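\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\dc}{\mathrm{dc}}
\newcommand{\cdc}{\mathrm{cdc}}
\newcommand{\cycto}{\mathrel{{\circ}\!{\rightarrow}}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\core}{\operatorname{core}}
\newcommand{\nxt}{\operatorname{next}}
\newcommand{\D}{\mathsf{D}}

\title{Transforming Cycle Rewriting into String Rewriting\\ while Preserving Derivational Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

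\begin{abstract}
The known sound and complete transformations from cycle termination to string termination can square the length of derivations. We present a sound and complete transformation that avoids this loss. If a system has derivational complexity $f(n)$ on cycles, then the transformed system has derivational complexity $\Theta(f(n)+n\log^4 n)$, measured over all strings.

Hence, from $n\log^4 n$ upwards, cycle rewriting and string rewriting have the same complexity functions up to a constant factor. We characterize these functions by two-stack machines. For regular growth rates below this threshold, we show that a system has the same complexity on cycles as on strings.
\end{abstract}

\section{Introduction}

Joining the two ends of a string gives a cycle, and the rules of a string rewrite system (SRS) act on cycles in the obvious way. Derivations may then become much longer. The rule $ab\to ba$ allows quadratically many steps on a string, but infinitely many on the cycle $[ab]$.

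Termination on cycles was first studied by Zantema, K\"onig and Bruggink \cite{ZKB14}. They gave a transformation $\phi$ from string termination to cycle termination, and related the derivational complexities of $R$ and $\phi(R)$. Sabel and Zantema \cite{SZ17} treated the opposite direction. A transformation $\psi$ is \emph{sound} if string termination of $\psi(R)$ implies cycle termination of $R$, and \emph{complete} if the converse holds. The main result of \cite{SZ17} is that three transformations, $\mathsf{split}$, $\mathsf{shift}$ and $\mathsf{rotate}$, are sound and complete, and have variants for relative termination.

All four transformations may spend a pass over the string on a single simulated step. As remarked in \cite{SZ17}, this can square the length of derivations. For instance, $aa\to a$ has linear complexity on cycles, but its image under $\mathsf{split}$ can perform every step across the cut, which takes quadratic time. We know of no earlier sound and complete transformation with a smaller overhead.

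Write $\dc_R(n)$ and $\cdc_R(n)$ for the derivational complexity \cite{HL89} of $R$ on strings and on cycles. Our main result (Theorem~\ref{thm:main}) is a computable transformation $\psi$ such that, for every SRS $R$ and all $n\ge1$,
\begin{equation}\label{eq:main}
 \cdc_R(n)\;\le\;\dc_{\psi(R)}(n)\;\le\;C_R\,\bigl(\cdc_R(n)+n\log^4 2n\bigr).
\end{equation}
The values may be infinite, so \eqref{eq:main} includes soundness and completeness. Whenever $\cdc_R(n)=\Omega(n\log^4n)$, it says that the complexity is preserved up to a constant factor, with no change in the argument $n$.

We have not been able to remove the additive term in general, but two further results limit its role. It disappears if derivations are measured from designated start strings, as they are in \cite{SZ17} (Proposition~\ref{prop:start}). And for rates such as $n$, $n\log\log n$ or $n\log^\alpha n$ no transformation is needed, since then $\cdc_R=\Theta(\dc_R)$ (Theorem~\ref{thm:low}).

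The proof also bears on Kobayashi's question of which functions are derivational complexities of SRSs. Kobayashi \cite{Kob12} realized families of such functions by means of Turing machines, and Talambutsa \cite{Tal20} gave subquadratic examples. The analogous realizations of time functions as Dehn functions square the time for semigroups \cite{Bir98} and raise it to the fourth power for groups \cite{SBR02}. Corollary~\ref{cor:char} characterizes the derivational complexities from $n\log^4n$ upwards, with only a constant factor lost.

The system $\psi(R)$ does not follow a given cycle step by step. It guesses longer and longer cycle derivations, and may continue only if its last guess has been verified. Verification in linear time is possible by postponing all comparisons across the cut. This idea goes back to Petersen's simulation of a deque by two nondeterministic stacks \cite{Pet01}.

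The difficulty is that derivational complexity counts all derivations from all strings. A wrong guess must be stopped by a clock. Carrying a binary counter costs a logarithmic factor, and a start string with a forged counter would run for exponential time. We therefore verify the planar diagram of a derivation in a different order, in which the point of activity moves only $O(N^{3/4})$ places in any $N$ steps. Such a computation can be clocked at constant overhead by nested unary counters. The order is found with the level and fundamental-cycle technique of Lipton and Tarjan \cite{LT79}, together with a separate treatment of long thin parts of the diagram.

The paper is organized as follows. Section~\ref{sec:prel} fixes notation. Section~\ref{sec:cert} turns cycle derivations into slowly moving computations. Section~\ref{sec:trans} defines the transformation and proves the main theorem. Section~\ref{sec:low} treats low complexities, and Section~\ref{sec:concl} concludes.

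\section{Preliminaries}\label{sec:prel}

\subsection{String and Cycle Rewriting}

An SRS $R$ is a finite set of rules $\ell\to r$ with $\ell\ne\varepsilon$. It rewrites strings by $u\ell v\to urv$. The cycle $[w]$ is the set of cyclic shifts of $w$, and $R$ rewrites cycles by $[\ell z]\cycto[rz]$.

We let $\dc_R(n)\in\mathbb N\cup\{\infty\}$ be the supremum of the lengths of derivations from strings of length at most $n$, and define $\cdc_R(n)$ likewise for cycles. Clearly $\dc_R\le\cdc_R$. By K\"onig's lemma, $R$ is string terminating if and only if all values of $\dc_R$ are finite, and similarly for cycles.

Logarithms are to base $2$, and $\lambda(n)=n\log^4 2n$. A function $f$ is \emph{admissible} if it is nondecreasing and there is a constant $C$ such that $\sum_j f(m_j)\le Cf(m)$ whenever $m_j\ge1$ and $\sum_jm_j\le m$. The function $\lambda$ is admissible.

\begin{lemma}\label{lem:adm}
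If $f$ is $\dc_R$ or $\cdc_R$, then $f(kn)\ge kf(n)$, and $f$ is admissible.
\end{lemma}
\begin{proof}
A step on $w$ or $[w]$ gives $k$ steps on $w^k$ or $[w^k]$. Hence $f(m)\ge\lfloor m/m_j\rfloor f(m_j)\ge mf(m_j)/(2m_j)$, that is, $f(m_j)\le 2f(m)m_j/m$. Now sum over $j$.
\end{proof}

The constants hidden in $O(\cdot)$ in Sections~\ref{sec:cert} and~\ref{sec:trans} come from explicit estimates and can be computed from the given system.

\subsection{Machines}

A \emph{machine} is an SRS over a set of states and two disjoint copies $\Gamma^L,\Gamma^R$ of an alphabet $\Gamma$, whose rules have the forms
\[
 q\to q',\qquad qa^R\to a^Lq',\qquad a^Lq\to q'a^R,\qquad qa^R\to q',\qquad q\to q'a^R .
\]
A \emph{configuration} is a string $uqv$ with $u\in(\Gamma^L)^*$ and $v\in(\Gamma^R)^*$. So a machine is a nondeterministic two-stack automaton. We describe it as a finite control with a cursor in a word, which can move, insert and delete. It stops if it tries to read beyond an end of the word.

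\begin{lemma}\label{lem:factors}
Let $h$ be admissible. If every derivation of a machine $S$ from a configuration of length $m$ has at most $h(m)$ steps, then $\cdc_S=O(h)$.
\end{lemma}
\begin{proof}
In a cycle, every state lies in a maximal factor that is a configuration. These factors are disjoint and contain all redexes. They stay maximal under rewriting, since a configuration never starts with a letter of $\Gamma^R$ and never ends with a letter of $\Gamma^L$. So they are rewritten independently, and their bounds add up.
\end{proof}

\section{Certifying Long Derivations}\label{sec:cert}

We express the statement ``$\cdc_R(n)\ge t$'' successively by a run of a machine, by a labelled plane graph, and by a slowly moving computation that builds this graph. Each of the three has size $O(t)$.

\subsection{Certifiers}

\begin{definition}
A \emph{certifier} is a machine with two states $q_0\ne q_1$, in which some rules are marked as \emph{inputs} and some as \emph{ticks}. A \emph{run} is a derivation from the one-letter string $q_0$ to the one-letter string $q_1$. The machine is a certifier \emph{for} $f:\mathbb N\to\mathbb N\cup\{\infty\}$ if the following hold for some constant $C_0$.
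\begin{enumerate}
\item Every run with $d$ inputs has at most $f(d)$ ticks.
\item If $1\le n\le t\le f(n)$, there is a run of length at most $C_0t$ with at most $n$ inputs and at least $t$ ticks.
\end{enumerate}
\end{definition}

Nothing is required of derivations that are not runs. In particular, a certifier need not terminate.

\begin{proposition}\label{prop:cert}
From $R$ one can compute certifiers for $\cdc_R$ and for $\dc_R$, with their constants.
\end{proposition}
\begin{proof}
Write $\tilde x$ for the reversal of $x$ in a fresh copy of the alphabet. The machine first writes ${\vdash}y{\dashv}$ for an arbitrary \emph{current word} $y$, using one input per letter. It may then move in $y$, apply a rule of $R$ to $y$ using one tick, or \emph{turn}.

To turn, it inserts $\tilde\alpha{\vdash}\alpha\beta{\dashv}\tilde\beta$ at the right end of $y$, for arbitrary words $\alpha,\beta$, and takes $\alpha\beta$ as the new current word. The insertion takes $O(1+|\alpha\beta|)$ steps, because each letter is written together with its copy, on the two sides of a new marker.

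To finish, the machine erases the current word and its markers. The next pair of markers now encloses $y\tilde\alpha\tilde\beta$, where $y$ was current before the last turn. The machine checks $y=\beta\alpha$ by cancelling from the middle, erases the markers, and continues outwards. So in a run every turn is a cyclic shift, which gives condition~1.

For condition~2, take a derivation of $t$ steps from a cycle of length at most $n$. Let $L\ge1$ bound the lengths of the sides of the rules. Divide the derivation into phases: a phase that starts with a cycle of length $m$ consists of the next $\max(1,\lceil m/L\rceil-1)\ge m/(2L)$ steps, or of all remaining steps. It is a single step or leaves some letter untouched, so it is a string derivation from a suitable cyclic shift. The starting lengths of the phases add up to at most $2Lt+(n+Lt)=O(t)$.

Within a phase, exchange two consecutive steps whenever the later redex lies wholly to the left of the earlier one. This process ends, as the sequence of redex positions decreases lexicographically. Afterwards the redex position drops by less than $L$ per step. So a phase of $t'$ steps needs $O(m+t')$ moves of the cursor. With one turn between consecutive phases, the run has length $O(t)$.

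For $\dc_R$, forbid turns and use a single phase.
\end{proof}

\begin{example}
To apply $aa\to aba$ to the cycle $[aba]$, the machine turns with $\alpha=a$ and $\beta=ab$. This gives ${\vdash}aba\,\tilde a{\vdash}aab{\dashv}\tilde b\tilde a{\dashv}$, and it continues with $aab$. Only at the very end does it cancel $aba$ against $\tilde a\tilde b\tilde a$.
\end{example}

\subsection{Pictures}

Next we describe runs by local conditions on plane graphs, so that they can be verified in any order.

Fix a finite set of labels, each label $a$ having an inverse $\bar a$, with $\bar{\bar a}=a$. Fix also a finite set of cyclic words over labels and inverses, called \emph{tiles}. A \emph{picture} is a finite directed graph drawn in a disc, with labelled edges and labelled \emph{legs}. A leg is a directed half-edge joining a vertex to the boundary of the disc. We require that around every vertex one reads a tile, going clockwise and reading $a$ for an outgoing and $\bar a$ for an incoming half-edge. The legs spell the \emph{boundary word} $w(X)$ of the picture $X$ in the same way; it is defined up to cyclic shift. A picture without legs is \emph{closed}. Pictures may have loops and may be disconnected.

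The diagram of a run is a picture, but we must also exclude spurious pictures, such as those with directed cycles. We do this with an Euler count of the kind used for upward planar drawings \cite{BDLM94}, and with auxiliary edges inside the faces.

\begin{definition}[Tiles of a certifier]
Add the \emph{root} rule $q_1\to q_0$ to the certifier. Draw each rule $\ell\to r$ as a vertex with incoming edges labelled by $\ell$ below it and outgoing edges labelled by $r$ above it. A corner between two outgoing edges is a \emph{proper birth}, and a corner between two incoming edges is a \emph{death}. A \emph{birth} is a proper birth or one of the two corners of the root.

Give each side of each edge a sign, as part of the edge label. Going around a face with the face on the left, we pass at each corner from one sign to the next. We allow a passage from $-$ to $+$ only at births.

Finally, put into each corner a half-edge with a new label $x$. It is outgoing if both signs are $+$, incoming if both are $-$, and either outgoing or absent if they differ. Every vertex obtained in this way is a tile. It is marked as a root, input or tick if its rule is.
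\end{definition}

\begin{lemma}\label{lem:pict}
Every run of length $N$ yields a connected closed picture with $N+1$ vertices, exactly one root, and the same numbers of inputs and ticks. Conversely, every closed picture with exactly one root yields a run with the same numbers of inputs and ticks.
\end{lemma}
\begin{proof}
Draw the run with a vertex for each step and an edge for each letter, and close it up with a root. No side of a rule is empty. So the graph is connected, and its faces are the gaps between adjacent letters and the two faces beside the root. Each face has exactly one birth and $m\ge2$ edge sides. Give the sign $+$ to the first $\lfloor m/2\rfloor$ sides after the birth and $-$ to the others. Use the optional half-edge at the passage from $+$ to $-$ if $m$ is odd, and no other optional one. The $x$-half-edges of the face then spell $x^j\bar x^j$, and we join them by nested edges.

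Conversely, view a closed picture with one root on the sphere, and delete its $x$-edges to obtain a graph $H$. Consider a component of $H$ on its own, with $v$ vertices and $e$ edges. It has $e-v$ proper births, and by Euler's formula $e-v+2$ faces. So a component without the root has at least two faces without a birth, and the component of the root has as many births as faces.

Suppose some component $K$ has a face $F$ that has no birth and does not contain the root in its interior. Choose $F$ with the fewest vertices inside. If $F$ contained a component $K'$, then one of the two birthless faces of $K'$ would avoid $K$ and contradict this choice. So $F$ contains no vertex, and its $x$-half-edges are joined to each other. This is impossible: the sign is constant around $F$, so they all have the same direction.

It follows that $H$ is connected and that every face has exactly one birth. Proper births and deaths alternate around a face. So the two faces beside the root have no death, and every other face has exactly one.

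We now read off a run. We maintain a list of edges $e_1,\dots,e_k$, starting with the outgoing edge of the root. The invariant is that the faces to the left of $e_1$ and to the right of $e_k$ are those beside the root, and that consecutive edges have between them a common face with a proper birth.

Call an edge \emph{first} or \emph{last} if it is the leftmost or rightmost incoming edge of its head. As the faces beside the root have no death, $e_1$ is first and $e_k$ is last. Take the least $j$ with $e_j$ last, and the greatest $i\le j$ with $e_i$ first. For $i\le l<j$, the face between $e_l$ and $e_{l+1}$ has a death at the head of each of them, and these two deaths are the same corner. Hence $e_i,\dots,e_j$ are precisely the incoming edges of one vertex. If this vertex is not the root, replace them by its outgoing edges. This applies a rule and preserves the invariant. If it is the root, the invariant forces $k=1$, and we stop with the string $q_1$.

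No vertex is used twice, since before the first repetition some edge would have had to enter the list twice. So we do stop. The vertices used and the root form a set that no edge enters or leaves, so all vertices of $H$ were used.
\end{proof}

\subsection{The Builder}

We build pictures by inserting tiles into their boundary word and joining adjacent legs. We also need to shift boundary words cyclically. For this we keep them in \emph{containers} $\langle\,\cdots\rangle$, inside which a marked letter $\hat a$ travels from the left end to the right end. The travelling letters, and the invariant for them, are borrowed from the transformation $\mathsf{shift}$ of \cite{SZ17}.

\begin{definition}[The builder]
For all labels or inverses $a,b$ and all cyclic shifts $\tau$ of tiles, the builder has the rules
\begin{align*}
 &\varepsilon\to\tau, && \varepsilon\to\langle\,\rangle, && a\bar a\to\varepsilon,\\
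 &\langle a\to\langle\hat a, && \hat ab\to b\hat a, && \hat a\rangle\to a\rangle,\\
 &\langle\;\to\D, && \D a\to a\D, && \D\rangle\to\varepsilon .
\end{align*}
\end{definition}

The second line \emph{rotates} the content of a container, and the third \emph{dissolves} a container. The empty left-hand sides do no harm, as the builder will only be executed by a machine. We write $\Delta\ge2$ for a bound on the lengths of the tiles.

\subsubsection{Soundness of the Builder}

\begin{lemma}\label{lem:sound}
For every derivation from $\varepsilon$ to $\varepsilon$ in the builder, there is a closed picture whose vertices are precisely the inserted tiles.
\end{lemma}
\begin{proof}
All strings in the derivation are well bracketed, with $\langle$ and $\D$ as opening brackets. Define the \emph{value} of a well-bracketed string by going through its top level from left to right. Copy the plain letters, replace each block $\D z\rangle$ by the value of $z$, and skip the blocks $\langle z\rangle$. Then append the hatted letters of the top level, in reverse order and without hats.

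The invariant is that the value of the whole string, and the value of $z$ for every block $\langle z\rangle$, are boundary words of pictures whose vertices together are the tiles inserted so far. Inserting a tile, or applying $\langle\;\to\D$, places one picture between two legs of another. Inserting $\langle\,\rangle$ adds an empty picture. A cancellation joins two adjacent legs. The rule $\langle a\to\langle\hat a$ shifts one value cyclically. The other rules change none of these values.
\end{proof}

\subsubsection{Completeness of the Builder}

A \emph{walk} is a sequence of strings with a cursor, written as pairs $(u,v)$. Each \emph{move} shifts the cursor by one place, or does nothing, or takes $(u,\ell v)$ to $(u,rv)$ for a rule of the builder. The \emph{position} of $(u,v)$ is $(|u|,|v|)\in\mathbb Z^2$, with the maximum norm. Put $p=4/3$. For a walk $\omega$ with positions $x_0,\dots,x_N$, let $\diam\omega$ be the diameter of this set of points, and let
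\[
 \var\omega=\max_{t_0<\dots<t_k}\sum_{j=1}^k\|x_{t_j}-x_{t_{j-1}}\|^p,\qquad \cost\omega=N+\var\omega .
\]
These quantities do not change if the walk is carried out inside a longer string. Our aim is to build every connected closed picture at linear cost.

\begin{lemma}\label{lem:concat}
Let $\omega$ be the concatenation of $\omega_1,\dots,\omega_m$, where $\omega_j$ goes from position $y_{j-1}$ to position $y_j$. Then
\[
 \cost\omega\le\sum_j\cost\omega_j+O\Bigl(\sum_j(\diam\omega_j)^p+\var(y_0,\dots,y_m)\Bigr).
\]
Moreover, $\var(y_0,\dots,y_m)$ is at most $(\sum_j\|y_j-y_{j-1}\|)^p$, and it is $O(\sum_j\|y_j-o\|^p)$ for any point $o$.
\end{lemma}
\begin{proof}
Consider a sum attaining $\var\omega$. Its terms that lie within one $\omega_j$ add up to at most $\var\omega_j$. A term that goes from $\omega_i$ to $\omega_j$, with $i<j$, is at most $3^p((\diam\omega_i)^p+\|y_{j-1}-y_i\|^p+(\diam\omega_j)^p)$. Each $\omega_j$ begins at most one such term and ends at most one, and the intervals $[i,j-1]$ are disjoint. The last two bounds follow from the triangle inequality.
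\end{proof}

\begin{lemma}\label{lem:rot}
Let $x,y$ be words of plain letters with $|xy|\le b$. There is a walk from $\langle xy\rangle$ to $\langle yx\rangle$ with cost $O(b^2)$ and diameter $O(b)$.
\end{lemma}
\begin{proof}
We may take $b$ to be a power of two. Write $\hat x$ for the reversal of $x$ with hats. Let $A(b)$ bound the cost of an exchange $\hat uv\to^*v\hat u$ with $|u|,|v|\le b$. Halving both words reduces it to four exchanges and $O(b)$ further moves. Lemma~\ref{lem:concat} gives $A(b)\le4A(b/2)+O(b^p)$, so $A(b)=O(b^2)$.

To get from $\langle x$ to $\langle\hat x$, halve $x=x_1x_2$ and use
\[
 \langle x_1x_2\to^*\langle\hat x_1x_2\to^*\langle x_2\hat x_1\to^*\langle\hat x_2\hat x_1 .
\]
The cost satisfies $A'(b)\le2A'(b/2)+O(b^2)$, so it is $O(b^2)$. Now exchange $\hat x$ with $y$, and get from $\hat x\rangle$ to $x\rangle$ symmetrically. The length of the string never changes, which bounds the diameter.
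\end{proof}

We take pictures apart as follows. A face is \emph{outer} if it touches the boundary of the disc. An edge that borders an outer face can be \emph{cut}, by slitting the disc from the boundary across the edge. The edge becomes two legs, the face on its other side becomes outer, and a factor $a\bar a$ is inserted into the boundary word.

Suppose that a connected picture $X$ is cut several times and then has boundary word $W$. Then $W$ is a non-crossing shuffle of the boundary words of the components. So any cyclic shift of $W$ can be written by inserting suitable shifts of these words, in the order of their first letters. From the appropriate shift of $W$ we obtain a prescribed shift of $w(X)$ by cancellations. We call this \emph{assembling} $X$ from the components. Apart from the insertions themselves, it takes $O(|W|)$ moves.

\begin{proposition}\label{prop:cheap}
For every connected closed picture with $V_0$ vertices, there is a walk from $\varepsilon$ to $\varepsilon$ of cost $O(V_0)$ that inserts precisely its tiles.
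\end{proposition}
\begin{proof}
We decompose the picture recursively into connected pictures, called \emph{nodes}, and build each node from its children. A node with one vertex is assembled from a tile after cutting its loops.

\medskip\noindent\emph{Step 1: the children of a node.}
Let $X$ be a node with $V\ge2$ vertices. Merge the outer faces into one vertex of the dual graph. The \emph{depth} of a face is its distance from this vertex. Take a shortest-path tree of the dual graph rooted there. The edges of $X$ that it does not cross form a spanning tree of $X$, of degree at most $\Delta$. The largest branch at a centroid shows that this tree has an edge $e$ splitting it into two parts of at most $\theta V$ vertices each, where $\theta=1-1/(2\Delta)$.

Let $F,F'$ be the faces beside $e$, where $F$ is at least as deep as $F'$, and let $k$ be the depth of $F$. Let $E$ consist of $e$ and the edges crossed by the two tree paths to $F$ and $F'$. Then $E$ contains all edges between the two parts. So every component of $X-E$ has at most $\theta V$ vertices.

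For $1\le i\le k$, let $K_i$ be the set of faces that can be reached from $F$ through faces of depth at least $i$. Both $K_i$ and its complement are connected in the dual graph. Hence the edges between them form a cycle $\Gamma_i$ of $X$, with $K_i$ inside. We call it the $i$-th \emph{ring} and write $a_i$ for its length. Its edges separate depth $i-1$ from depth $i$, so the rings are edge-disjoint. For $i<k$, both tree paths make their $i$-th crossing on $\Gamma_i$.

Let $X_i$ be the connected picture formed by $\Gamma_i$ and everything inside it, the other half-edges at $\Gamma_i$ being legs. Thus $|w(X_i)|\le\Delta a_i$. Put $X_0=X$.

The depth $k$ may be almost as large as $V$, so we cannot afford to cut $E$ all at once. Instead we select short rings. For $i<k$, let $\nxt(i)$ be the least $j$ with $i<j<k$ and $a_j\le j-i$, or $k$ if there is none. Then $a_l>l-i$ for $i<l<\nxt(i)$, so
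\begin{equation}\label{eq:next}
 (\nxt(i)-i)^2\le2\sum_{i<l\le\nxt(i)}a_l\le\Delta V .
\end{equation}
If $k>0$, put $g=\nxt(0)$ and $h=(\Delta+1)g+1$. If moreover $h<k$, let $i_1<\dots<i_s$ be those terms of the sequence $\nxt(h),\nxt(\nxt(h)),\dots$ that are less than $k$. In all other cases put $s=0$. Put $i_0=0$ and
\[
 \core(X)=\sum_{h<l\le i_s}a_l ,
\]
which is $0$ if $s=0$. By \eqref{eq:next}, the numbers $i_{t+1}-i_t$, $k-i_s$ and $a_{i_1},\dots,a_{i_s}$ are $O(\sqrt V)$.

For $0\le t\le s$ we now cut $X_{i_t}$, to obtain \emph{layer} $t$. If $t<s$, first cut its edges in $E$ that are not in $X_{i_{t+1}}$, following the two paths inwards. Then go around $\Gamma_{i_{t+1}}$ and cut all edges attached to it from outside. This makes $X_{i_{t+1}}$ a component. If $t=s$, cut all edges of $X_{i_s}$ that are in $E$.

The components of the layers, other than $X_{i_1},\dots,X_{i_s}$, are the children of $X$. They partition its vertices, and each has at most $\theta V$ vertices. Let $b_t$ be the length of the boundary word of layer $t$. Each layer has $O(\sqrt V)$ cuts, so
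\[
 b_0\le|w(X)|+O(\sqrt V),\qquad b_t=O(\sqrt V)\quad(t\ge1).
\]
For $1\le t<s$ we have more precisely $b_t=O(a_{i_t}+a_{i_{t+1}}+i_{t+1}-i_t)$. So \eqref{eq:next} and the choice of the $i_t$ give
\begin{equation}\label{eq:layers}
 \sum_{1\le t<s}b_t^2=O(\core(X)).
\end{equation}

\medskip\noindent\emph{Step 2: the sum of $\core(X)$ over all nodes is $O(V_0)$.}
We show that the rings counted by different nodes are edge-disjoint. This is clear unless one node $X$ is a descendant of the other node $Z$. We use superscripts to tell the nodes apart, and let $g,h$ refer to $X$, which we may assume has $s\ge1$. Then $\gamma=\Gamma^X_g$ has length at most $g$.

The faces inside $\gamma$ are faces of $Z$ none of whose edges has been cut. In particular $F^Z$ is not among them. Call a face inside $\gamma$ a \emph{rim face} if it shares an edge with $\gamma$. Rim faces have $X$-depth $g$. Walking along the inside of $\gamma$ shows that their $Z$-depths lie in some interval $[z,z+\Delta g]$. A dual path from outside to a face inside $\gamma$ enters for the last time at a rim face. So a face inside $\gamma$ of $X$-depth $j$ has $Z$-depth at least $z+j-g$.

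Suppose an edge lies on $\Gamma^X_l$ with $l>h$, and also on $\Gamma^Z_i$. Both its faces are inside $\gamma$ and have $X$-depth at least $h$. One of them belongs to $K^Z_i$ and has $Z$-depth $i$. Hence $i\ge z+h-g>z+\Delta g$. But $K_i^Z$ is connected and contains $F^Z$, so it contains a rim face. That face has $Z$-depth at least $i$, a contradiction.

\medskip\noindent\emph{Step 3: the walk.}
For each node $X$ and each cyclic shift of $w(X)$, we construct a walk from $\varepsilon$ to that shift. It begins and ends with the cursor at the left.

The walk assembles $X$ from layer $0$, using the walks of the children. If $s\ge1$, it produces the word of the component $X_{i_1}$ as follows. It inserts a container and assembles $X_{i_s}$ inside it. Then, for $t=s-1,\dots,1$, the container holds a shift of $w(X_{i_{t+1}})$. Inserting the words of the children in layer $t$ gives some shift of the boundary word of that layer. One rotation and the cancellations then give any desired shift of $w(X_{i_t})$. Finally the container is dissolved.

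All strings of this walk have length at most $|w(X)|+C\sqrt V$, for a suitable constant $C$. Indeed, such a string consists of part of the word of layer $0$, at most one container with part of the word of another layer, and, by induction, at most $C\sqrt{\theta V}$ further symbols due to one child. So the walk has diameter $O(\mu(X))$, where $\mu(X)=|w(X)|+\sqrt{V_X}$ and $V_X$ is the number of vertices of $X$.

Let $\cost(X)$ be the largest cost of these walks. We apply Lemma~\ref{lem:concat} to each layer, with its first bound on the variation. By Lemma~\ref{lem:rot}, the part of the walk for a layer $1\le t<s$ costs at most
\[
 \sum_Y\bigl(\cost(Y)+O(\mu(Y)^p)\bigr)+O(b_t^2),
\]
where $Y$ runs over the children in that layer. Its diameter is $O(b_t+\max_Y\mu(Y))$. The same holds for layer $s\ge1$, with $b_s^p$ in place of $b_s^2$.

To concatenate these parts we use the second bound on the variation. Each of them starts and ends at the left end of the container, with a content of length at most $b_t$, so this adds only terms already present. The whole walk for the container has diameter $O(\sqrt V)$. Layer $0$ and \eqref{eq:layers} now give
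\[
 \cost(X)\le\sum_{Y\text{ child of }X}\bigl(\cost(Y)+O(\mu(Y)^p)\bigr)+O\bigl(\mu(X)^p+\core(X)\bigr).
\]
By Step 2, it remains to prove $\sum_X\mu(X)^p=O(V_0)$.

\medskip\noindent\emph{Step 4: summation.}
Sizes drop by the factor $\theta$ from parent to child. So every vertex lies in $O(1)$ nodes of size in $[2^j,2^{j+1})$, and there are $O(V_0/2^j)$ such nodes. Hence
\begin{equation}\label{eq:geom}
 \sum_XV_X^{\beta}=O(V_0)\qquad\text{for each fixed }\beta<1 .
\end{equation}
This handles the terms $V_X^{p/2}$.

Next, $|w(X)|\le\Delta V_X$ gives $|w(X)|^p=O(|w(X)|V_X^{1/3})$. Let $\nu(Y)$ be the number of legs of $Y$ that are not legs of its parent. The nodes having a given half-edge as a leg form a chain, along which $V_X^{1/3}$ decreases geometrically. So it suffices to bound $\sum_Y\nu(Y)V_Y^{1/3}$.

The children of $X$ in layers $0$ and $s$ have $O(\sqrt{V_X})$ new legs in total, and contribute $O(V_X^{5/6})$. For the children in a layer $1\le t<s$ we have $\sum_Y\nu(Y)\le b_t$. Since $\nu(Y)V_Y^{1/3}\le\nu(Y)^2+V_Y^{2/3}$, they contribute at most $b_t^2+\sum_YV_Y^{2/3}$. By \eqref{eq:layers}, \eqref{eq:geom} and Step 2, the total is $O(V_0)$.
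\end{proof}

The last step is the usual reparametrization of a path by its $p$-variation; see \cite{FV10}.

\begin{corollary}\label{cor:slow}
In Proposition~\ref{prop:cheap} one can instead require that the walk has $O(V_0)$ moves, and that any $N\ge1$ consecutive moves have diameter $O(N^{3/4})$.
\end{corollary}
\begin{proof}
Let $v(t)$ be the variation of the first $t$ moves. Insert idle moves so that move $t$ takes place at time $t+\lfloor v(t)\rfloor$. If moves $t\le t'$ fall within $N$ consecutive times, then $\|x_{t'}-x_t\|^p\le v(t')-v(t)\le N$. The position before the first of these moves is within $O(1)$ of the position after it.
\end{proof}

\section{The Transformation}\label{sec:trans}

Fix a certifier for an admissible function $f$, together with its tiles and its builder. We construct a machine $S$ that executes walks under a clock.

The idea is to split a walk recursively into blocks of moves. By Corollary~\ref{cor:slow}, a block takes place in a zone much shorter than its duration. Next to the zone we put a unary \emph{pile}, which is also somewhat shorter than the duration. Handling the pile is then cheap compared with the block. Yet the pile is long enough that a forged one cannot buy much time.

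Let $M_i=32$ if $i\in\{1,2,4,8,\dots\}$, and $M_i=2$ for all other $i\ge1$. Put $N_0=1$ and $N_i=M_iN_{i-1}$. Then
\[
 2^ii^4\le N_i\le16\cdot2^ii^4\quad(i\ge1),\qquad N_i\le32^i .
\]
The \emph{weight} of a move is $(1,c,d,r)\in\{0,1\}^4$, where $c,d,r$ tell whether it inserts a tick, an input or a root. The constants $C_1$ and $C_2\ge32$ will be chosen in Lemma~\ref{lem:lower}.

A \emph{task} of level $i$ is a word
\[
 [_k\;\delta\;\bullet^{2^i}\,z\;] .
\]
Here $0\le k\le32$, the block $\delta$ has $i+1$ symbols and holds a vector of four numbers in base $32$, and the \emph{zone} $z$ is a string of the builder with $|z|\le C_12^i$. A \emph{controller} is a word $\{\circ^n\bullet^{2^i}\}$. The outer brackets are called \emph{walls}.

\begin{definition}[The machine $S$]
A \emph{visit} starts at a left wall. It first checks that the word up to the next wall is a task or a controller, and stops the machine otherwise. It then proceeds as follows, stopping if no case applies.
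\begin{enumerate}
\item \emph{Task of level $0$.} Apply one rule of the builder in $z$, or none, such that this move has weight $\delta$. Erase everything except the zone, and return.
\item \emph{Task of level $i>0$ with $k<M_i$.} Increase $k$. Choose a factor $z'$ of $z$ and a vector $\delta'\le\delta$ with $i$ digits. Subtract $\delta'$ from $\delta$, replace $z'$ by the \emph{child} $[_0\,\delta'\bullet^{2^{i-1}}z'\,]$, and visit the child.
\item \emph{Task of level $i>0$ with $k=M_i$ and $\delta=0$.} Erase everything except the zone, and return.
\item \emph{Controller.} Begin \emph{stage} $i$, which is called \emph{free} if $2^i\le C_2(n+1)$. Choose $\delta=(l,c,d,r)$ with $i+1$ digits. Unless the stage is free, require
\[
 r=1,\qquad d\le n+1,\qquad l\le C_2c .
\]
Replace the controller by $\{\circ^n\bullet^{2^{i+1}}[_0\,\delta\bullet^{2^i}]\,\}$ and visit the child.
\end{enumerate}
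To \emph{return} is to move to the nearest left wall on the left and start a visit there. In its start state $q$, the machine inserts $\{$, passes over any number of letters $\circ$, inserts $\bullet\}$, and visits the controller so obtained.
\end{definition}

The implementation of visits matters, since a derivation may start in the middle of one. The machine works by \emph{sweeps}, from the left wall to the right wall and back. A sweep is a finite-state pass with $O(1)$ steps per symbol. It stops the machine unless the symbols have the expected regular format. A visit is a fixed sequence of sweeps and of loops of two kinds.

A \emph{counting loop} flags all symbols of certain kinds. In each round it removes the first, third, fifth, \dots\ flag of each kind, until none is left. The parities seen are the binary digits of the numbers of these symbols. The digits of $\delta$ can be processed alongside, and any remaining ones in a final sweep. In this way finite control suffices for all the tests above, and for writing and subtracting $\delta'$ one digit per round.

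A \emph{growing loop} creates the pile of a child, starting from one $\bullet$. In each round it compares this pile with the pile of the parent by a counting loop. It stops the machine if the pile is empty or too large, leaves the loop if the size is right, and otherwise doubles the pile in one sweep.

\begin{lemma}\label{lem:visit}
From any configuration of length $s$, the machine stops or starts a visit within $O(s\log^22s)$ steps. The length is then $O(s)$, and no $\circ$ has been created. A visit to a word of length $s$ between two walls takes $O(s\log^22s)$ steps, not counting the return.
\end{lemma}
\begin{proof}
Whatever flags are set, a counting loop ends after $O(\log2s)$ rounds and adds $O(1)$ symbols per round. In a growing loop, every round but the first contains a complete comparison. So the pile doubles $O(\log2s)$ times and keeps size $O(s)$.
\end{proof}

We count each return with the visit that it starts.

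\subsection{Soundness}

\begin{lemma}\label{lem:lower}
For suitable $C_1,C_2$, the configuration $q\,\circ^{m-1}$ has a derivation with at least $\max(f(m),\lambda(m))$ steps, for every $m\ge1$.
\end{lemma}
\begin{proof}
Let the machine start with the controller $\{\circ^{m-1}\bullet\}$. We claim that it can complete stage $i$, leaving an empty zone, if the stage is free or $N_i\le C_2f(m)$.

In a free stage, use the walk of $N_i$ idle moves. Otherwise put $t=\lceil N_i/C_2\rceil$, so that $m\le t\le f(m)$. The certifier has a run of length $O(t)$ with at most $m$ inputs and at least $t$ ticks. Lemma~\ref{lem:pict} and Corollary~\ref{cor:slow} turn it into a walk with $O(t)$ moves. If $C_2$ is large enough, this is at most $N_i$, and we pad the walk with idle moves to length $N_i$. Its total weight $\delta$ meets the requirements of case~4.

Divide the walk into $M_i$ blocks of $N_{i-1}$ moves, and continue recursively. For a block with strings $(u,v)$, define the zone by omitting the first $\min|u|$ and the last $\max(0,\min|v|-2)$ symbols, the minima being taken over the block. The omitted symbols are untouched during the block, because left-hand sides of the builder have length at most $2$. The zone of a sub-block is a factor of the zone of the block. A block of $N_j$ moves has a zone of length $O(N_j^{3/4})$ at all times, which is at most $C_12^j$ if $C_1$ is large enough. So each block can be executed by a task whose vector is the weight of the block. This proves the claim.

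If $f(m)=\infty$, all stages can be completed. Otherwise let $i$ be the last stage covered by the claim. Then $32N_i\ge N_{i+1}>C_2f(m)$ and $2^{i+1}>C_2m$. As $C_2\ge32$, we get $N_i\ge\max(f(m),\lambda(m))$, and the stage takes at least $N_i$ steps.
\end{proof}

\subsection{Completeness}

\begin{lemma}\label{lem:task}
From the start of a visit to a task of level $i$, the machine stops or erases that task within $O(N_i)$ steps. It leaves a zone of length $O(2^i)$.
\end{lemma}
\begin{proof}
The zone is checked at the last visit and changes by at most one rule afterwards, which gives the second claim. The task is visited at most $33$ times. Each time it has length $O(2^i)$, by the check at the previous visit and the second claim for the child. By Lemma~\ref{lem:visit}, these visits cost $O(2^i(i+1)^2)$ in total, and so does a failing first visit to a child. The worst-case time therefore satisfies $T_0=O(1)$ and
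\[
 T_i\le M_iT_{i-1}+O(2^ii^2),\qquad\text{so}\qquad T_i/N_i\le T_{i-1}/N_{i-1}+O(i^{-2}).
\]
Hence $T_i/N_i$ is bounded.
\end{proof}

\begin{lemma}\label{lem:upper}
Every derivation of $S$ from a configuration of length $m$ has $O(f(m)+\lambda(m))$ steps.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:visit}, after $O(\lambda(m))$ steps the machine has stopped or starts a visit, on a string of length $O(m)$. It may now work through a sequence of tasks, of levels $i_1,i_2,\dots$, erasing each before it returns to the next. Their piles are disjoint parts of that string, so $\sum_j2^{i_j}=O(m)$. By Lemma~\ref{lem:task}, this takes $O(\sum_jN_{i_j})=O(\lambda(m))$ steps, and between these tasks the length is $O(m)$. A failing check at such a point also costs $O(\lambda(m))$.

So we may assume that the machine reaches a controller $\{\circ^n\bullet^{2^{i_0}}\}$ with $n+1\le m$ and $2^{i_0}=O(m)$. It never leaves this controller, and runs through stages $i_0,i_0+1,\dots$. The letters $\circ$ matter for the cost only in the $O(\log2m)$ free stages, where they add $O(m\log^22m)$ steps each. Apart from this, stage $i$ costs $O(N_i)$, including the check that follows it.

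Suppose stage $i$ is not free and is followed by another stage. Then its task started and ended with an empty zone. Each task of level $j>0$ in this stage had exactly $M_j$ children, whose vectors add up to its own. So the tasks of level $0$ performed $N_i$ moves, leading from $\varepsilon$ to $\varepsilon$, with total weight $(l,c,d,r)$. In particular $l=N_i$.

Since $r=1$, Lemmas~\ref{lem:sound} and~\ref{lem:pict} give a run of the certifier with $c$ ticks and $d\le m$ inputs. Therefore
\[
 N_i=l\le C_2c\le C_2f(m).
\]

Thus every stage that is begun is the first, or follows a free stage, or has $N_i\le32C_2f(m)$. In all cases $N_i=O(f(m)+\lambda(m))$. As the $N_i$ grow geometrically, the same bound holds for the total.
\end{proof}

\subsection{The Main Theorem}

Lemmas~\ref{lem:lower}, \ref{lem:upper} and~\ref{lem:factors} together give the following.

\begin{theorem}\label{thm:real}
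From a certifier for an admissible function $f$ and its constant $C_0$, one can compute an SRS $S$ such that, for some $C$ and all $n\ge1$,
\[
 \max(f(n),\lambda(n))\le\dc_S(n)\le\cdc_S(n)\le C\,(f(n)+\lambda(n)).
\]
\end{theorem}

Let $\psi(R)$ be the system obtained from the certifier for $\cdc_R$ of Proposition~\ref{prop:cert}.

\begin{theorem}[Soundness, completeness and complexity of $\psi$]\label{thm:main}
The transformation $\psi$ is computable, sound and complete. For every SRS $R$ there is a constant $C$ such that, for all $n\ge1$,
\[
 \cdc_R(n)\le\dc_{\psi(R)}(n)\le C\,\bigl(\cdc_R(n)+n\log^42n\bigr).
\]
There is also a computable transformation for which the same holds with strings and cycles interchanged.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:real} to $f=\cdc_R$, which is admissible by Lemma~\ref{lem:adm}. The inequalities show that all values of $\dc_{\psi(R)}$ are finite if and only if all values of $\cdc_R$ are. For the last claim, take $f=\dc_R$.
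\end{proof}

\begin{corollary}\label{cor:char}
For a function $f:\mathbb N\to\mathbb N$ with $f(n)=\Omega(n\log^4n)$, the following are equivalent.
\begin{enumerate}
\item $f=\Theta(\dc_R)$ for some SRS $R$.
\item $f=\Theta(\cdc_R)$ for some SRS $R$.
\item $f=\Theta(h)$ for some admissible function $h$ that has a certifier.
\end{enumerate}
\end{corollary}
\begin{proof}
Each of 1 and 2 implies 3, by Lemma~\ref{lem:adm} and Proposition~\ref{prop:cert}. Theorem~\ref{thm:real} shows that 3 implies both.
\end{proof}

\section{Low Complexities}\label{sec:low}

The term $\lambda(n)$ is the price of controlling arbitrary start strings. If only designated start strings count, it can be dropped for every system.

\begin{proposition}\label{prop:start}
From $R$ one can compute a machine that is terminating on all strings $q\,\circ^{m-1}$ if and only if $R$ is cycle terminating, and whose longest derivation from $q\,\circ^{m-1}$ has length $\Theta(m+\cdc_R(m))$.
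\end{proposition}
\begin{proof}
We change only the controller of $\psi(R)$. At the start, the machine converts the number $n$ of letters $\circ$ that it has passed into binary, by repeatedly deleting every second one. This takes $O(m)$ steps. It keeps $n$ and the stage number $i$ at the left wall. Stage $i$ is now called free if $N_i\le C_2(n+1)$. The tests of case~4 are made at the left wall, in time polynomial in $i+\log2m$, and $\delta$ is then copied to the child.

The free stages now cost $O(m)$ in total, and every other stage costs $O(N_i)$. The arguments about stages in Lemmas~\ref{lem:lower} and~\ref{lem:upper} apply as before, with $m$ in place of $\lambda(m)$.
\end{proof}

For the complexity over all strings, the low range can be approached in another way: a cycle derivation can be unrolled on a long string.

\begin{lemma}\label{lem:unroll}
If $1\le t\le\cdc_R(n)$, then $\dc_R(2tn)\ge t^2$.
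\end{lemma}
\begin{proof}
Let $[w]=[\ell z]\cycto[rz]$. The string $w^k$ has the factor $(\ell z)^{k-1}$, which rewrites to $(rz)^{k-1}$ in $k-1$ steps. Start with $k=2t$ and repeat this for $t$ cycle steps. Each of them gives at least $t$ string steps.
\end{proof}

\begin{theorem}\label{thm:low}
Let $g\ge1$ be nondecreasing with $g(n^2)=O(g(n))$. For every SRS $R$, we have $\cdc_R(n)=\Theta(n\,g(n))$ if and only if $\dc_R(n)=\Theta(n\,g(n))$.
\end{theorem}
\begin{proof}
The hypothesis implies that $g$ is bounded by a power of $\log 2n$, and that $g(n^3)=O(g(n))$.

Suppose $\dc_R(n)=\Theta(ng(n))$, and let $1\le t\le\cdc_R(n)$. Lemma~\ref{lem:unroll} gives $t=O(n\,g(2tn))$. For large $n$ this forces $t\le n^2/2$, and then $t=O(n\,g(n^3))=O(ng(n))$. Together with $\dc_R\le\cdc_R$, this gives $\cdc_R(n)=\Theta(ng(n))$.

Conversely, suppose $\cdc_R(n)=\Theta(ng(n))$. For large $m$, put $n=\lfloor m^{1/3}\rfloor$ and $t=\cdc_R(n)$. Then $2tn\le m$, and Lemmas~\ref{lem:adm} and~\ref{lem:unroll} give
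\[
 \dc_R(m)\ge\Bigl\lfloor\frac m{2tn}\Bigr\rfloor t^2\ge\frac{mt}{4n}=\Omega(m\,g(n))=\Omega(m\,g(m)).
\]
The upper bound is again $\dc_R\le\cdc_R$.
\end{proof}

\section{Conclusions}\label{sec:concl}

Cycle termination can be reduced to string termination without the quadratic loss of the earlier transformations. The complexity functions of cycle rewriting and of string rewriting agree up to a constant factor from $n\log^4n$ upwards, and also for all rates $n\,g(n)$ as in Theorem~\ref{thm:low}.

We do not know whether they agree without any restriction. A counterexample would have to be neither $\Omega(n\log^4n)$ nor of the form in Theorem~\ref{thm:low}. Even then, Theorem~\ref{thm:main} would match it within a factor $O(\log^4n)$.

We have not treated relative termination. There one counts only strict steps, and the relative version of $\mathsf{split}$ already spends one strict step per strict cycle step \cite{SZ17}. Finally, $\psi(R)$ is far too large for termination tools, for which $\mathsf{split}$ remains the natural choice. It would be useful to find a small transformation with subquadratic overhead.

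\end{document}
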